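\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Gm}{{\mathbb{G}_m}}
\newcommand{\Gmp}[1]{{\mathbb{G}_m^{\wedge #1}}}
\newcommand{\SH}{\mathcal{SH}}
\newcommand{\Sm}{\mathrm{Sm}}
\newcommand{\eff}{\mathrm{eff}}
\newcommand{\et}{{\acute{e}t}}
\newcommand{\map}{\mathrm{map}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\KO}{\mathrm{KO}}
\newcommand{\KW}{\mathrm{KW}}
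\newcommand{\kw}{\mathrm{kw}}
\newcommand{\HW}{\mathrm{HW}}
\newcommand{\HZ}{\mathrm{H}\Z}
\newcommand{\HZW}{\mathrm{H}_W\Z}
\newcommand{\HtZ}{\mathrm{H}\tilde\Z}
\newcommand{\lra}[1]{\langle #1\rangle}
\DeclareRobustCommand{\ul}{\underline}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator*{\colim}{colim}

\title{Base change for Witt-theoretic motivic spectra via rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Bachmann's theorem that connective Balmer--Witt $K$-theory, Witt cohomology, Witt $K$-theory and (Milnor--)Witt motivic cohomology commute with pullback between Dedekind schemes over $\Z[1/2]$.
The gaps in the Witt groups of local rings force the truncations of $\KW$ to be the naive ones, and Hensel's lemma then gives base change.
Neither framed transfers nor real \'etale cohomology are needed.
\end{abstract}

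\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Let $D$ be a Dedekind scheme on which $2$ is invertible; spectra of fields are allowed.
Inverting the Hopf map in hermitian $K$-theory gives the spectrum $\KW_D=\KO_D[\eta^{-1}]\in\SH(D)$.
Following Bachmann \cite{Bac22}, we consider
\begin{gather*}
\kw_D=\tau_{\ge0}\KW_D,\qquad \HW_D=\tau_{\le0}\kw_D,\\
\HZW_D=f_0\HW_D,\qquad \ul K^W_D=\tau_{\le0}\HZW_D,\qquad \HtZ_D=\tau^\eff_{\le0}\1_D.
\end{gather*}
The truncations belong to the homotopy $t$-structures on $\SH(D)$ and $\SH(D)^\eff$, and $f_0$ is the effective cover.
It is known that $\KO$, and with it $\KW$, commutes with pullback \cite{PW10,ST15}.
Pullback along $f\colon D'\to D$ also preserves connective, effective and very effective spectra.
So for each of the five spectra $E$, the universal properties provide a \emph{base change map} $f^*E_D\to E_{D'}$, and these maps are compatible with composition.
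The purpose of this note is to simplify the proof of the following result.

\begin{theorem}[{Bachmann \cite[Theorem 1.1]{Bac22}; see Theorem \ref{thm:main}}]\label{thm:intro}
For any morphism of Dedekind schemes over $\Z[1/2]$, the base change maps of $\kw$, $\HW$, $\HZW$, $\ul K^W$ and $\HtZ$ are equivalences.
\end{theorem}

We also recover Bachmann's explicit descriptions of these spectra (Propositions \ref{prop:gap} and \ref{prop:models}).

The proof in \cite{Bac22} has two main parts.
The first shows that the powers $\ul I^n$ of the fundamental ideal form a motivic spectrum.
It approximates the base to make the virtual cohomological dimension finite, identifies $\ul I^n$ for $n\gg0$ with a real \'etale sheaf, applies real \'etale motivic homotopy theory, and descends on $n$.
The second part proves base change, using the reconstruction theorem for framed transfers and framed descriptions of $\eta$ and $\KO$.
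We replace both parts.

Later work has gone further in other directions.
There is a framed model of $\HtZ$ \cite[\S8]{HJNY} and a study of this spectrum over $\Z$ \cite{KRO25}.
Base change results for $\HtZ$ over much more general schemes are obtained in \cite[\S10.3]{BEM25}, as an application of the theory of $\A^1$-invariant motivic cohomology.
No result of these papers, or of \cite{Bac22}, is used below.

\begin{remark}
Like \cite{Bac22}, we rely on Spitzweck's spectrum $\HZ$, the Milnor conjectures, and the structure of $\HZW$ and $\HtZ$ over fields.
Here they are needed only for the last three spectra.
The proof for $\kw$ and $\HW$, which includes the strict $\A^1$-invariance of the Witt sheaf over $D$, involves no motivic cohomology.
\end{remark}

\begin{remark}
Two auxiliary spectra are also shown to commute with pullback in \cite[\S4.1]{Bac22}.
One is $\ul k^M$, for which see \S\ref{subsec:HZ}.
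The other is $\mathrm{ko}^{\mathrm{fr}}$, for which the assertion comes directly from \cite[Theorem 1.1]{ST15} and \cite[Lemma 16]{Hoy21}.
It is not part of Theorem \ref{thm:intro} and we have no use for it.
\end{remark}

\subsection*{Overview}
The proof rests on two observations.

The first concerns truncation.
Over a Dedekind scheme, a connective motivic spectrum has at most one negative homotopy sheaf in each weight, namely $\ul\pi_{-1}$.
For formal reasons, $\ul\pi_{-1}\tau_{\ge0}E$ injects into $\ul\pi_{-1}E$.
But $\ul\pi_{-1}\KW=0$, because the odd Witt groups of a local ring vanish.
So $\kw$ and $\HW$ are obtained from $\KW$ by truncating Nisnevich sheaves.
In particular the sheaf $\ul W=\ul I^0$ is understood at the outset, and we reach $\ul I^n$ by \emph{ascending} induction.

The second concerns pullback to a point $s\in D$.
To show that $E_D$ pulls back to $E_s$, it suffices to compare the stalk of $E_D$ at a point of the fiber $X_s$ of a smooth $D$-scheme $X$ with the stalk of $E_s$ at the same point.
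In our case this means comparing the Witt rings of two henselian local rings with the same residue field.

Several ingredients are due to others.
The connectivity bound is that of Schmidt--Strunk \cite{SS18} and Druzhinin \cite{Dru19}.
The use of rigidity to control a functor away from smooth schemes is familiar from arguments with left Kan extensions; see e.g.\ \cite[Lemma 7.6]{EM23}.
The exact sequence driving the induction is Jacobson's \cite{Jac18}.
The explicit models for the last three spectra, and the way we verify their universal properties, are taken from \cite{Bac22}.

\subsection*{Organization}
Section \ref{sec:stalks} sets up notation and proves the criterion for base change.
Section \ref{sec:witt} treats $\kw$, $\HW$ and the sheaves $\ul I^n$, and Section \ref{sec:main} deduces Theorem \ref{thm:intro}.
Since the connectivity bound is our essential geometric input, we include a complete proof of it in Section \ref{sec:conn}.

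\subsection*{Notation and terminology}
A Dedekind scheme is a regular noetherian scheme of dimension at most one.
Points are identified with the spectra of their residue fields $\kappa(x)$, and $X^h_x$ is the henselization of $X$ at $x$.
We grade $t$-structures homologically.
We write $W$ for the Witt ring and $I^n$ for the powers of its fundamental ideal, with $I^n=W$ for $n\le0$.
The Nisnevich sheaves associated with $W$, $I^n$ and $H^n_\et(-,\Z/2)$ are $\ul W$, $\ul I^n$ and $\cH^n$.
A unit $a$ has classes $\lra a\in W$ and $(a)\in H^1_\et(-,\Z/2)$.
In Sections \ref{sec:witt} and \ref{sec:main}, $2$ is invertible on all schemes.

\section{Stalks and pullbacks}\label{sec:stalks}
\subsection{}\label{subsec:prespectra}
Let $S$ be a noetherian scheme of finite dimension.
A \emph{sheaf} is a Nisnevich sheaf of spectra on $\Sm_S$.
Abelian sheaves form the heart of the usual $t$-structure on sheaves.
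Thus, for an abelian sheaf, $\A^1$-invariance and $\Omega_\Gm$ refer to all of its cohomology.
Colimits of sheaves are computed sectionwise, since the sheaf condition is excision for Nisnevich squares.
Equivalences are detected by the stalks at $X^h_x$, for $x\in X\in\Sm_S$.

A \emph{prespectrum} $E$ consists of sheaves $\omega_nE$ for $n\in\Z$, its \emph{levels}, and bonding maps $\omega_nE\to\Omega_\Gm\omega_{n+1}E$.
Smashing with $\Gm$ preserves connective sheaves, so truncating each level defines a $t$-structure on prespectra.
We call it the \emph{naive} $t$-structure.
Its heart is the ordinary category of prespectra of abelian sheaves, and we write $\ul\pi_iE=(\ul\pi_i(E)_n)_n$ for its homotopy objects.

The category $\SH(S)$ is the full stable subcategory of those prespectra whose levels are $\A^1$-invariant and whose bonding maps are equivalences.
For such $E$ we have $\omega_nE(X)=\map(\Sigma^\infty_+X,\Gmp n\wedge E)$.
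By pulling back $E$, we define $\omega_nE(T)$ for every quasi-compact quasi-separated $S$-scheme $T$.
This is an $\A^1$-invariant Nisnevich sheaf in $T$.
It is also \emph{continuous}: it turns cofiltered limits with affine transition maps into colimits \cite[Proposition C.12]{Hoy14}.
In particular $\omega_nE(X^h_x)$ is the stalk.

The category $\SH(S)_{\ge0}$ is generated under colimits and extensions by the spectra $\Gmp q\wedge\Sigma^\infty_+X$ with $q\in\Z$ and $X\in\Sm_S$; for $\SH(S)^\eff_{\ge0}$ one takes $q=0$.
A sheaf is coconnective exactly when all its spectra of sections are.
Mapping out of the generators therefore shows that, for $E\in\SH(S)$,
\begin{equation}\label{eq:coconn}
E\in\SH(S)_{\le0}\quad\Longleftrightarrow\quad\ul\pi_iE=0\text{ for all }i>0.
\end{equation}
In the same way, an effective spectrum $E$ lies in $\SH(S)^\eff_{\le0}$ if and only if $\omega_0E$ is coconnective, and a map in $\SH(S)$ is inverted by $f_0$ if and only if it is inverted by $\omega_0$.

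\subsection{}
We need two general facts.

\begin{proposition}[{Bachmann--Hoyois \cite[Lemma B.1, Proposition B.3]{BH21}}]\label{prop:BH}
\leavevmode
\begin{enumerate}
\item Pro-smooth pullback commutes with $f_0$ and with the truncations of both homotopy $t$-structures.
This applies to the inclusion of the prime field into any field.
\item A spectrum $E\in\SH(S)$ is zero, connective, effective or very effective if and only if its pullback to every point of $S$ has the same property.
\end{enumerate}
\end{proposition}

\begin{theorem}[Schmidt--Strunk \cite{SS18}, Druzhinin \cite{Dru19}]\label{thm:conn}
If $D$ is a Dedekind scheme and $E\in\SH(D)_{\ge0}$, then $\ul\pi_iE=0$ for $i<-1$.
\end{theorem}

See Section \ref{sec:conn} for a proof.

\subsection{}
Let $i\colon s\to D$ be the inclusion of a point of a Dedekind scheme, and let $F\in\SH(s)$.
Then $\omega_n(i_*F)(X)=\omega_nF(X_s)$, so the stalk of $\omega_n(i_*F)$ at a point $x\in X_s$ is $\omega_nF((X_s)^h_x)$.

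\begin{lemma}\label{lem:criterion}
Let $E\to i_*F$ be a map in $\SH(D)$.
Suppose that
\[\omega_nE(X^h_x)\to\omega_nF((X_s)^h_x)\]
is an equivalence for all $n\in\Z$, $X\in\Sm_D$ and $x\in X_s$.
Then the adjoint map $i^*E\to F$ is an equivalence.
\end{lemma}
\begin{proof}
If $s$ is a generic point, then $X^h_x=(X_s)^h_x$ and every smooth $s$-scheme is locally of the form $X_s$.
So the displayed maps are the stalks of $i^*E\to F$.

Let $s$ be closed, with complement $U$, and let $G$ be the fiber of $E\to i_*F$.
The localization theorem gives $i^*i_*F\simeq F$ (see \cite{MV99} and \cite[Appendix C]{Hoy14}), so we must show that $i^*G=0$.
The sheaf of sets represented by $U$ has a one-point stalk at points over $U$ and an empty stalk at points over $s$.
By assumption, the stalks of $G$ at the latter points vanish.
Hence $U_+\wedge G\to G$ is an equivalence of prespectra, where the smash product is formed levelwise in sheaves.
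For every $H\in\SH(s)$ we obtain
\[\map(i^*G,H)\simeq\map(U_+\wedge G,i_*H)\simeq\map\bigl(G,(i_*H)(-\times_DU)\bigr)=0,\]
because $U_s$ is empty.
\end{proof}

\section{Witt sheaves}\label{sec:witt}
Throughout this section $D$ is a Dedekind scheme over $\Z[1/2]$, and $i\colon s\to D$ is the inclusion of a point.

\subsection{}
The rigidity we need is classical.

\begin{lemma}\label{lem:rigid}
Let $A$ be a henselian local $\Z[1/2]$-algebra with residue field $\kappa$.
The functors $W$, $I^n$ and $H^n_\et(-,\Z/2)$ send $A\to\kappa$ to an isomorphism.
\end{lemma}
\begin{proof}
Forms over $\kappa$ are diagonalizable, so they lift to $A$.
The scheme of isometries between two nondegenerate forms over $A$ is smooth.
By Hensel's lemma, a form which becomes hyperbolic over $\kappa$ is therefore hyperbolic.
Thus $W(A)\to W(\kappa)$ is a ring isomorphism.
It preserves the rank modulo $2$, and so identifies the ideals $I^n$.
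The case of \'etale cohomology is standard \cite[Expos\'e VIII, \S8]{SGA4}.
\end{proof}

In particular these functors invert the maps $(X_s)^h_x\to X^h_x$ of Lemma \ref{lem:criterion}, since both schemes have residue field $\kappa(x)$.

\subsection{}
For a regular noetherian affine scheme $T$ of finite dimension, $\pi_j\omega_n\KW(T)$ is Balmer's Witt group $W^{-j}(T)$, naturally in $T$ \cite{Hor05}, \cite[Proposition 6.3]{Sch17}.
If $T$ is local, this group is $W(T)$ when $4$ divides $j$, and zero otherwise \cite[Theorem 1.5.22]{Bal05}.
Hence
\begin{equation}\label{eq:KW}
\ul\pi_j(\KW)_n\simeq\begin{cases}\ul W&j\equiv0\pmod4,\\0&\text{otherwise.}\end{cases}
\end{equation}
Here the different levels are identified by powers of $\eta$.
The bonding maps of $\ul\pi_0\KW$ are then multiplication by $\lra t-1$, where $t$ is the coordinate of $\Gm$.
Indeed, by Lemma \ref{lem:rigid} this can be checked over fields, where it is Morel's relation $\eta[t]=\lra t-1$ \cite[Chapter 3]{Mor12}.

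\begin{proposition}\label{prop:gap}
The spectrum $\kw_D$ is the naive connective cover of $\KW_D$, and $\HW_D\simeq\ul\pi_0\KW_D$.
\end{proposition}
\begin{proof}
Let $m\in\{0,4\}$ and consider the map
\[\ul\pi_j\tau_{\ge m}\KW\to\ul\pi_j\KW.\]
By \eqref{eq:coconn}, applied to the cofiber $\tau_{<m}\KW$, it is bijective for $j\ge m$ and injective for $j=m-1$.
For $j=m-1$ its target vanishes by \eqref{eq:KW}.
For $j<m-1$ its source vanishes by Theorem \ref{thm:conn}.
So $\tau_{\ge m}\KW$ is the naive $m$-connective cover.

By \eqref{eq:KW} again, the cofiber of $\tau_{\ge4}\KW\to\kw$ is $\ul\pi_0\KW$.
This prespectrum is thus motivic, and it lies in $\SH(D)_{\le0}$ by \eqref{eq:coconn}.
As $\tau_{\ge4}\KW\in\SH(D)_{\ge1}$, it is $\tau_{\le0}\kw$.
\end{proof}

\begin{corollary}\label{cor:kw}
The base change maps $i^*\kw_D\to\kw_s$ and $i^*\HW_D\to\HW_s$ are equivalences.
\end{corollary}
\begin{proof}
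Apply Proposition \ref{prop:gap} to both $D$ and $s$.
On each homotopy group, the map in Lemma \ref{lem:criterion} is either $0\to0$ or the restriction $W(X^h_x)\to W((X_s)^h_x)$.
The latter is bijective by Lemma \ref{lem:rigid}.
\end{proof}

\subsection{}\label{subsec:HZ}
Let $\HZ$ be Spitzweck's motivic cohomology ring spectrum \cite{Spi18}.
We use the following properties.
\begin{enumerate}
\item It commutes with pullback, and over a field it is Voevodsky's spectrum.
\item Over $D$, the sheaf $\omega_0\HZ$ is the constant sheaf $\Z$.
\item Over $D$, the \'etale comparison map induces a ring isomorphism
\[\ul\pi_*(\HZ/2)_*\simeq\cH^*[\tau],\]
compatible with pullback.
Here $\cH^n=\ul\pi_0(\HZ/2)_n$, and $\tau\in\pi_1\omega_1(\HZ/2)(D)=\mu_2(D)$ is the class of $-1$.
The bonding maps are multiplication by $(t)$.
\end{enumerate}
For (3) see \cite[\S3 and \S4.1.1]{Spi18}, which builds on \cite{Gei04}.
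Spitzweck works in mixed characteristic.
In equal characteristic, (2) and (3) follow from the case of fields \cite{Voe03} by Popescu's theorem and continuity.

Put $\ul k^M=\ul\pi_0(\HZ/2)=(\cH^n)_n$.
By (3) there is a cofiber sequence
\begin{equation}\label{eq:tau}
\Sigma\Gmp{-1}\wedge\HZ/2\xrightarrow{\ \tau\ }\HZ/2\to\ul k^M.
\end{equation}
So $\ul k^M$ is a motivic spectrum, and it commutes with pullback among Dedekind schemes.

\subsection{}
Multiplication by $\lra t-1$ carries $\ul I^n$ into $\ul I^{n+1}$.
These sheaves therefore form a subprespectrum $\ul I^*\subset\ul\pi_0\KW\simeq\HW$.

\begin{lemma}[cf.\ Jacobson \cite{Jac18}]\label{lem:milnor}
There is a map of prespectra $e\colon\ul I^*\to\ul k^M$, natural in $D$, such that the sequence
\[0\to\ul I^{n+1}\to\ul I^n\xrightarrow{e_n}\cH^n\to0\]
is exact for every $n\in\Z$.
\end{lemma}
\begin{proof}
For $n<0$ take $e_n=0$.
For $n\ge0$, map the free abelian sheaf on $\mathbb G_m^{\times n}$ to $\ul I^n/\ul I^{n+1}$ and to $\cH^n$, by sending $(a_1,\dots,a_n)$ to
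\[(\lra{a_1}-1)\cdots(\lra{a_n}-1)\qquad\text{and}\qquad(a_1)\cdots(a_n)\]
respectively.
Consider the stalk at a henselian local ring $A$ with residue field $\kappa$.
By Lemma \ref{lem:rigid}, the two maps are the composites of the surjection $\Z[(A^\times)^n]\to K^M_n(\kappa)/2$ with the isomorphisms
\[K^M_n(\kappa)/2\simeq I^n(\kappa)/I^{n+1}(\kappa)\qquad\text{and}\qquad K^M_n(\kappa)/2\simeq H^n_\et(\kappa,\Z/2)\]
of the Milnor conjectures \cite{OVV07,Voe03}.
So both maps are surjective and they have the same kernel.
This defines $e_n$ and proves exactness.
The formulas show that $e$ is natural and respects the bonding maps.
\end{proof}

\begin{proposition}\label{prop:I}
The prespectrum $\ul I^*$ is a motivic spectrum.
The functor $i^*$ takes the diagram
\begin{equation}\label{eq:diagram}
\HZ\to\HZ/2\to\ul k^M\xleftarrow{\ e\ }\ul I^*\to\HW
\end{equation}
over $D$ to the corresponding diagram over $s$.
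\end{proposition}
\begin{proof}
We show by induction on $n$ that $\ul I^n$ is $\A^1$-invariant and that $\ul I^{n-1}\to\Omega_\Gm\ul I^n$ is an equivalence.
For $n\le0$ this holds because $\HW$ is a motivic spectrum.
By Lemma \ref{lem:milnor}, the sheaf $\ul I^{n+1}$ is the fiber of $\ul I^n\to\cH^n$, and the map $\ul I^n\to\Omega_\Gm\ul I^{n+1}$ is the fiber of
\[\bigl(\ul I^{n-1}\to\Omega_\Gm\ul I^n\bigr)\longrightarrow\bigl(\cH^{n-1}\to\Omega_\Gm\cH^n\bigr).\]
Since $\ul k^M$ is a motivic spectrum, this gives the inductive step.

The prespectra $i_*\ul I^*_s$, $i_*\ul k^M_s$ and $i_*\HW_s$ are naively coconnective.
A map from $\ul I^*_D$ to one of them is thus the same as a map to its $\ul\pi_0$.
So restriction of forms defines a map $\ul I^*_D\to i_*\ul I^*_s$, compatible with $e$ and with the inclusion into $\HW$.
Its adjoint is an equivalence by Lemmas \ref{lem:criterion} and \ref{lem:rigid}.
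The other terms of \eqref{eq:diagram} were treated in Corollary \ref{cor:kw} and \S\ref{subsec:HZ}.
\end{proof}

\section{Main results}\label{sec:main}
\subsection{}
Let $D$ be a Dedekind scheme over $\Z[1/2]$.
From \eqref{eq:diagram} we form the motivic spectra
\[P=\HZ/2\times_{\ul k^M}\ul I^*\qquad\text{and}\qquad Q=\HZ\times_{\ul k^M}\ul I^*.\]
The sheaf $\omega_0Q=\Z\times_{\Z/2}\ul W$ is discrete, since $\Z\to\Z/2$ is onto.
Its section $(1,1)$ defines a map $\1\to Q$.
By Proposition \ref{prop:I}, all of this is compatible with pullback to the points of $D$.

Over a field these spectra are known.

\begin{theorem}[{Bachmann \cite{Bac17}, Morel \cite{Mor04,Mor12}}]\label{thm:fields}
Over a field $k$ of characteristic $\ne2$, the spectrum $P$ is effective, and $\1\to Q$ exhibits $Q$ as $\tau^\eff_{\le0}\1$.
\end{theorem}
\begin{proof}
We explain how to read this off from the references.
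By continuity and Proposition \ref{prop:BH}(1) we may take $k$ to be a prime field.
Morel shows that $\ul I^*$ is the homotopy module of Witt $K$-theory and that
\[\tau_{\le0}\1\simeq\ul K^{MW}\simeq\ul K^M\times_{\ul k^M}\ul I^*.\]
By \cite[Theorem 17]{Bac17}, the canonical maps give equivalences $f_0\ul I^*\simeq P$ and $f_0\ul K^{MW}\simeq\HZ\times_{\ul K^M}\ul K^{MW}\simeq Q$.
Finally, $f_0\colon\SH(k)\to\SH(k)^\eff$ is $t$-exact \cite[Proposition 4]{Bac17}, so $f_0\tau_{\le0}\1\simeq\tau^\eff_{\le0}\1$.
\end{proof}

\begin{proposition}\label{prop:models}
Over $D$, the maps $P\to\HW$, $P\to\ul I^*$ and $\1\to Q$ exhibit
\[P\simeq f_0\HW,\qquad\ul I^*\simeq\tau_{\le0}P,\qquad Q\simeq\tau^\eff_{\le0}\1.\]
Thus $\HZW\simeq P$, $\ul K^W\simeq\ul I^*$ and $\HtZ\simeq Q$.
\end{proposition}
\begin{proof}
The spectrum $P$ is effective, $\HZ/2$ is connective, and the fiber of $\1\to Q$ lies in $\SH(D)^\eff_{\ge1}$.
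Indeed, by Proposition \ref{prop:BH}(2) these claims can be checked at the points of $D$, where the second is standard and the others are Theorem \ref{thm:fields}.

By \eqref{eq:tau}, the fiber of $P\to\ul I^*$ is $\Sigma\Gmp{-1}\wedge\HZ/2$.
Its zeroth level is $\Sigma\omega_{-1}\HZ/2=0$.
So $\omega_0$ inverts both maps $P\to\ul I^*\to\HW$, and hence $P\simeq f_0\HW$.
The same fiber lies in $\SH(D)_{\ge1}$, while $\ul I^*\in\SH(D)_{\le0}$ by \eqref{eq:coconn}.
Hence $\ul I^*\simeq\tau_{\le0}P$.
Finally, $Q$ is effective and $\omega_0Q$ is discrete, so $Q\in\SH(D)^\eff_{\le0}$.
Hence $Q\simeq\tau^\eff_{\le0}\1$.
\end{proof}

\subsection{}
It remains to pass from points to arbitrary morphisms.

\begin{theorem}\label{thm:main}
Let $f\colon D'\to D$ be a morphism of Dedekind schemes over $\Z[1/2]$, and let $E$ be one of $\kw$, $\HW$, $\HZW$, $\ul K^W$, $\HtZ$.
Then the base change map $f^*E_D\to E_{D'}$ is an equivalence.
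\end{theorem}
\begin{proof}
Suppose first that $f$ is the inclusion of a point.
For $\kw$ and $\HW$ the claim is Corollary \ref{cor:kw}.
By Proposition \ref{prop:I}, $f^*$ takes the three maps of Proposition \ref{prop:models} over $D$ to the same three maps over $D'$.
So they keep their universal properties after pullback, which is the claim for the other three spectra.

Suppose next that $f$ comes from an extension of fields.
By Proposition \ref{prop:BH}(1), both $E_D$ and $E_{D'}$ are pulled back from the prime field, and the claim follows.

In general, let $i'\colon s'\to D'$ be a point.
The composite $fi'$ factors as $s'\to f(s')\to D$.
By the two cases above, the second map and the composite in
\[i'^*f^*E_D\to i'^*E_{D'}\to E_{s'}\]
are equivalences.
Hence so is the first map, and we conclude by Proposition \ref{prop:BH}(2).
\end{proof}

\section{The connectivity bound}\label{sec:conn}
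We now prove Theorem \ref{thm:conn}, using only \S\ref{subsec:prespectra}.
No originality is claimed for this section.
The division into a weak bound and an injectivity statement is Morel's \cite{Mor05}, and our treatment is close to that of Bouis--Kundu \cite{BK25}.
The second lemma combines a henselian form of Gabber's presentation lemma with an argument from \cite{CHK97}.

\subsection{}
We begin with the weak bound.

\begin{lemma}\label{lem:weak}
If $S$ is noetherian of finite dimension and $E\in\SH(S)_{\ge0}$, then $\omega_nE(S)$ is $(-\dim S)$-connective for all $n$.
\end{lemma}
\begin{proof}
Call a sheaf $F$ \emph{weakly connective} if $F(X)$ is $(-\dim X)$-connective for all $X\in\Sm_S$.
This class is closed under colimits and extensions.
It contains the connective sheaves, because the Nisnevich cohomological dimension of $X$ is at most $\dim X$.

Since colimits of sheaves are sectionwise, the $\A^1$-localization of a sheaf $F$ is $LF=|F(-\times\Delta^\bullet)|$.
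The $r$-th layer of the skeletal filtration of $LF(X)$ is a summand of $\Sigma^rF(X\times\Delta^r)$.
So $L$ preserves weak connectivity.
If $F$ is $\A^1$-invariant, then $\Omega_\Gm F(X)\simeq\Sigma\Omega_{\P^1}F(X)$ is a summand of $\Sigma F(\P^1_X)$.
So $\Omega_\Gm$ preserves weak connectivity of such sheaves.

It follows that, for $Y\in\Sm_S$ and $q\in\Z$, the sheaf
\[\omega_n(\Gmp q\wedge\Sigma^\infty_+Y)\simeq\colim_{m\gg0}\Omega^m_\Gm L\Sigma^\infty_{S^1}(\Gmp{(m+n+q)}\wedge Y_+)\]
is weakly connective.
These spectra generate $\SH(S)_{\ge0}$ under colimits and extensions, which $\omega_n$ preserves.
\end{proof}

\subsection{}
Let $D$ be a Dedekind scheme, $X\in\Sm_D$, and $x\in X$ a point over $s\in D$.
Put $A=\cO^h_{X,x}$ and $\mathfrak p=\mathfrak m_sA$.
The ring $A/\mathfrak p$ is regular local, so $\mathfrak p$ is prime.
As $\mathfrak p$ is principal, $\dim A_{\mathfrak p}\le1$.

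\begin{lemma}\label{lem:inj}
Let $E\in\SH(D)$ and $F=\omega_nE$.
Then $\pi_jF(A)\to\pi_jF(A_{\mathfrak p})$ is injective for all $j$.
\end{lemma}
\begin{proof}
Let $a$ be in the kernel.
By continuity it vanishes on $A[1/g]$ for some $g\in A\setminus\mathfrak p$, and we may assume that $g$ is not a unit.

\emph{Step 1: we construct a henselian local $D$-algebra $B$ such that $A$ is the henselization of $B[t]$ at a maximal ideal $y$, and $A/g$ is finite over $B$.}
Replacing $X$ by a Nisnevich neighborhood of $x$, we may assume that $X$ is affine and \'etale over $\A^d_D$, that $X_s$ is integral, and that $g\in\cO(X)$.
Let $Z=V(g)\subset X$.
Then $Z_s$ is nonempty of dimension $<d$.
So $d\ge1$, and the image of $Z_s$ in $\A^d_s$ lies in a hypersurface.
Substitute $t_r\mapsto t_r+t_d^{N^r}$ for $r<d$, with $N\gg0$.
This is an automorphism of $\A^d_D$, and it makes the equation of the hypersurface monic in $t_d$ up to a scalar.
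Thus we may assume that $Z_s\to\A^{d-1}_s$ is quasi-finite.

Let $v\in\A^{d-1}_D$ be the image of $x$.
The extension $\kappa(x)/\kappa(v)$ is finite; let $k'$ be its maximal separable subextension.
Let $B$ be the finite \'etale local algebra over $\cO^h_{\A^{d-1}_D,v}$ with residue field $k'$.
By Hensel's lemma the inclusion $k'\subset\kappa(x)$ lifts to a map $B\to A$.
Extend it to $B[t]\to A$ by $t\mapsto t_d$, and let $y$ be the preimage of the maximal ideal.
The extension $\kappa(x)/\kappa(y)$ is separable because $X$ is \'etale over $\A^d_D$.
It is purely inseparable because $k'\subset\kappa(y)$.
So it is trivial.
As both $B[t]$ and $A$ are ind-\'etale over $\A^d_D$, it follows that $A=B[t]^h_y$.

Likewise, $A/g$ is the henselization of $Z\times_{\A^{d-1}_D}\Spec B$ at a point of its closed fiber.
This fiber is finite and $B$ is henselian, so $A/g$ is finite over $B$ \cite[Tag 04GG]{Stacks}.

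\emph{Step 2: we show that $a=0$.}
The map $B[t]\to A/g$ is finite with local target, and it is surjective modulo $y$.
By Nakayama's lemma it is surjective.
So $C=\Spec A/g$ is a closed subscheme of $\A^1_B$.
Being finite over $B$, it is closed in $\P^1_B$ as well.
Since $C$ is henselian local, its preimage in $\Spec A$ is $C$ itself, and $\Spec A$ is a cofiltered limit of affine \'etale $\A^1_B$-schemes which are isomorphisms over $C$.

By Nisnevich excision and continuity, $a$ is therefore the restriction of a class $b\in\pi_jF(\P^1_B)$ which vanishes on $\P^1_B\setminus C$.
In particular $b$ vanishes on the section $\infty$.
By homotopy invariance on $\P^1_B\setminus0$, it vanishes on the section $1$.
By homotopy invariance again, it vanishes on $\A^1_B$.
Hence $a=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conn}]
By Lemma \ref{lem:inj}, the stalk $\pi_j\omega_nE(A)$ injects into $\pi_j\omega_nE(A_{\mathfrak p})$.
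The latter group vanishes for $j<-1$, by Lemma \ref{lem:weak} applied to the pullback of $E$ to $\Spec A_{\mathfrak p}$.
\end{proof}

\begin{thebibliography}{HJNY21}

\bibitem[Bac17]{Bac17}
T.~Bachmann, \emph{The generalized slices of Hermitian K-theory}, J. Topol. \textbf{10} (2017), 1124--1144.

\bibitem[Bac22]{Bac22}
T.~Bachmann, \emph{$\eta$-periodic motivic stable homotopy theory over Dedekind domains}, J. Topol. \textbf{15} (2022), arXiv:2006.02086.

\bibitem[Bal05]{Bal05}
P.~Balmer, \emph{Witt groups}, Handbook of K-theory, Springer, 2005, 539--576.

\bibitem[BEM25]{BEM25}
T.~Bachmann, E.~Elmanto and M.~Morrow, \emph{$\A^1$-invariant motivic cohomology of schemes}, arXiv:2508.09915.

\bibitem[BH21]{BH21}
T.~Bachmann and M.~Hoyois, \emph{Norms in motivic homotopy theory}, Ast\'erisque \textbf{425} (2021).

\bibitem[BK25]{BK25}
T.~Bouis and A.~Kundu, \emph{$\A^1$-connectivity of motivic spaces}, arXiv:2512.10712.

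\bibitem[CHK97]{CHK97}
J.-L.~Colliot-Th\'el\`ene, R.~Hoobler and B.~Kahn, \emph{The Bloch--Ogus--Gabber theorem}, Algebraic K-theory (Toronto, 1996), Fields Inst. Commun. \textbf{16}, 1997, 31--94.

\bibitem[Dru19]{Dru19}
A.~Druzhinin, \emph{Stable connectivity over a base}, arXiv:1911.05014.

\bibitem[EM23]{EM23}
E.~Elmanto and M.~Morrow, \emph{Motivic cohomology of equicharacteristic schemes}, arXiv:2309.08463.

\bibitem[Gei04]{Gei04}
T.~Geisser, \emph{Motivic cohomology over Dedekind rings}, Math. Z. \textbf{248} (2004), 773--794.

\bibitem[HJNY21]{HJNY}
M.~Hoyois, J.~Jelisiejew, D.~Nardin and M.~Yakerson, \emph{Hermitian K-theory via oriented Gorenstein algebras}, arXiv:2103.15474.

\bibitem[Hor05]{Hor05}
J.~Hornbostel, \emph{$A^1$-representability of hermitian K-theory and Witt groups}, Topology \textbf{44} (2005), 661--687.

\bibitem[Hoy14]{Hoy14}
M.~Hoyois, \emph{A quadratic refinement of the Grothendieck--Lefschetz--Verdier trace formula}, Algebr. Geom. Topol. \textbf{14} (2014), 3603--3658.

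\bibitem[Hoy21]{Hoy21}
M.~Hoyois, \emph{The localization theorem for framed motivic spaces}, Compos. Math. \textbf{157} (2021), 1--11.

\bibitem[Jac18]{Jac18}
J.~A.~Jacobson, \emph{Cohomological invariants for quadratic forms over local rings}, Math. Ann. \textbf{370} (2018), 309--329.

\bibitem[KR{\O}25]{KRO25}
H.~Kolderup, O.~R\"ondigs and P.~A.~{\O}stv{\ae}r, \emph{Hermitian K-theory and Milnor--Witt motivic cohomology over $\Z$}, arXiv:2509.16404.

\bibitem[Mor04]{Mor04}
F.~Morel, \emph{Sur les puissances de l'id\'eal fondamental de l'anneau de Witt}, Comment. Math. Helv. \textbf{79} (2004), 689--703.

\bibitem[Mor05]{Mor05}
F.~Morel, \emph{The stable $\A^1$-connectivity theorems}, K-Theory \textbf{35} (2005), 1--68.

\bibitem[Mor12]{Mor12}
F.~Morel, \emph{$\A^1$-algebraic topology over a field}, Lecture Notes in Math. \textbf{2052}, Springer, 2012.

\bibitem[MV99]{MV99}
F.~Morel and V.~Voevodsky, \emph{$\A^1$-homotopy theory of schemes}, Publ. Math. IH\'ES \textbf{90} (1999), 45--143.

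\bibitem[OVV07]{OVV07}
D.~Orlov, A.~Vishik and V.~Voevodsky, \emph{An exact sequence for $K^M_*/2$ with applications to quadratic forms}, Ann. of Math. \textbf{165} (2007), 1--13.

\bibitem[PW10]{PW10}
I.~Panin and C.~Walter, \emph{On the motivic commutative ring spectrum BO}, arXiv:1011.0650.

\bibitem[Sch17]{Sch17}
M.~Schlichting, \emph{Hermitian K-theory, derived equivalences and Karoubi's fundamental theorem}, J. Pure Appl. Algebra \textbf{221} (2017), 1729--1844.

\bibitem[SGA4]{SGA4}
M.~Artin, A.~Grothendieck and J.-L.~Verdier, \emph{Th\'eorie des topos et cohomologie \'etale des sch\'emas}, Lecture Notes in Math. \textbf{269}, \textbf{270}, \textbf{305}, Springer, 1972--73.

\bibitem[Spi18]{Spi18}
M.~Spitzweck, \emph{A commutative $\P^1$-spectrum representing motivic cohomology over Dedekind domains}, M\'em. Soc. Math. Fr. \textbf{157} (2018), arXiv:1207.4078.

\bibitem[SS18]{SS18}
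J.~Schmidt and F.~Strunk, \emph{Stable $\A^1$-connectivity over Dedekind schemes}, Ann. K-Theory \textbf{3} (2018), 331--367.

\bibitem[ST15]{ST15}
M.~Schlichting and G.~S.~Tripathi, \emph{Geometric models for higher Grothendieck--Witt groups in $\A^1$-homotopy theory}, Math. Ann. \textbf{362} (2015), 1143--1167.

\bibitem[Sta]{Stacks}
The Stacks Project Authors, \emph{The Stacks Project}, \url{https://stacks.math.columbia.edu}.

\bibitem[Voe03]{Voe03}
V.~Voevodsky, \emph{Motivic cohomology with $\Z/2$-coefficients}, Publ. Math. IH\'ES \textbf{98} (2003), 59--104.

\end{thebibliography}

\end{document}
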